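\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{The}{Theorem}[section]
\newtheorem{Def}[The]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[A Short Proof of the Formula for Entropy Solutions]
{A Short Proof of the Formula for Entropy Solutions\\
of Scalar Conservation Laws\\ with Degenerate Convex Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Chen, and Yang showed that the entropy solution of a one-dimensional scalar
conservation law, with degenerate convex flux and bounded initial data, is the smallest
maximizer of an explicit integral. We give a short, self-contained proof of their theorem
in its full generality. It has two parts:
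\begin{itemize}
\item[(i)] Existence, the one-sided inequality, and the traces follow from one change of
variables and a reduced form of Lax's argument.
\item[(ii)] Uniqueness follows from one weighted integral, which is nonincreasing in time
and vanishes initially. No adjoint equation is solved, and the initial data need only be
attained weakly.
\end{itemize}
The proof also applies to the equation $U(u)_t+F(u)_x=0$ with bounded data.
\end{abstract}

\keywords{Scalar conservation laws, Entropy solutions, Degenerate convex flux,
Lax--Oleinik formula, One-sided inequality, Uniqueness.}

\maketitle

\section{Introduction}

This paper deals with the explicit solution of the Cauchy problem
\begin{align}
&u_t+f(u)_x=0\qquad\mbox{for $(x,t)\in\R\times\R^+$, \ $\R^+:=(0,\infty)$},\label{eq}\\
&u|_{t=0}=\varphi,\label{id}
\end{align}
where $\varphi\in L^\infty(\R)$ and the flux $f\in C^2(\R)$ satisfies
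\begin{equation}\label{flux}
f''\ge 0,\qquad \{f''=0\}\ \mbox{has Lebesgue measure zero}.
\end{equation}
Thus $f''$ may vanish, as for $f(u)=u^4$, and $f'$ need not be onto, as for $f(u)=e^u$.

Solution formulas for \eqref{eq} go back to Hopf \cite{Hopf} for the Burgers equation, and
to Lax \cite{Lax} and Oleinik \cite{Ole} for uniformly convex fluxes; see Evans
\cite[\S3.3--\S3.4]{Evans}. Versions of Lax's formula without uniform convexity appear in
Adimurthi--Ghoshal--Veerappa Gowda \cite{AGV}, Adimurthi--Ghoshal \cite{AG}, and
A.~Adimurthi \cite{Ad}. Cao--Chen--Yang \cite{CCY} wrote the solution under \eqref{flux} as
the maximizer of an integral over the state variable, and based a detailed study of its
structure and large-time behavior on this formula. Their main theorem
\cite[Theorem 2.4]{CCY} is Theorem \ref{main} below.

Uniqueness under a one-sided bound on $u_x$ was proved by Oleinik \cite{Ole} by duality.
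Hoff \cite{Hoff} extended it to the condition $f'(u)_x\le 1/t$, which is the one suited to
degenerate fluxes, and the proof in \cite{CCY} follows his method. For Hamilton--Jacobi
equations, the uniqueness of semiconcave solutions is due to Douglis \cite{Dou} and
Kruzhkov \cite{Kru}. It can be proved by integral estimates on the difference of two
solutions; see \cite[\S3.3.3]{Evans} and Lin--Tadmor \cite{LT}. Giovannardi--Goffi
\cite[Theorem 3.1]{GG} recently used such estimates for linear equations whose drift has a
one-sided divergence bound of order $1/t$.

Our aim is a proof of Theorem \ref{main} that uses only basic real analysis. It rests on two
observations.
\begin{enumerate}
\item[(i)] {\it Change of variables.} Written in terms of the foot of the characteristic, the
maximization in \cite{CCY} becomes Lax's minimization. The value function is a minimum of
uniformly Lipschitz functions, and at each point a $C^1$ function touches it from above.
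This gives a weak solution at once.
\item[(ii)] {\it A monotone integral.} Let $u_1,u_2$ be entropy solutions with the same data,
and let $W$ be the potential of $u_1-u_2$. Convexity gives $W_t+f'(u_2)W_x\le0$, and the
entropy condition controls exactly the coefficient $f'(u_2)$. As a result, for large $N$,
\[
\frac1t\int_\R e^{-|x|-Nt}\max\{W,0\}^2\dd x
\]
is nonincreasing in $t$. It is also $O(t)$ as $t\to0+$, so it vanishes.
\end{enumerate}
The idea in (i) is Lax's, and we only shorten its execution. The main simplification is (ii).
It joins Hoff's use of convexity to an integral estimate of the Douglis--Kruzhkov type; we
have not found this combination in the literature.

In \S2 we state the theorem, compare the proof with earlier ones, and give it in full. In \S3
we extend it to the equation $U(u)_t+F(u)_x=0$.

\section{The Solution Formula and Its Proof}

The notions of solution are those of \cite{CCY}.

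\begin{Def}[Weak solutions]
A weak solution of \eqref{eq}--\eqref{id} is a bounded measurable function $u$ on
$\R\times\R^+$ such that
\begin{align}
&\iint_{\R\times\R^+}\big(u\phi_t+f(u)\phi_x\big)\dd x\dd t=0
&&\mbox{for all $\phi\in C_{\rm c}^\infty(\R\times\R^+)$},\label{weak}\\
&\lim_{t\to0+}\int_{x_1}^{x_2}u(x,t)\dd x=\int_{x_1}^{x_2}\varphi(x)\dd x
&&\mbox{for all $x_1,x_2\in\R$}.\label{init}
\end{align}
\end{Def}

\begin{Def}[Entropy solutions]
An entropy solution is a weak solution for which
\begin{equation}\label{ole}
f'(u(x_2,t))-f'(u(x_1,t))\le\frac{x_2-x_1}{t}\qquad\mbox{for all $x_1<x_2$ and $t>0$}.
\end{equation}
\end{Def}

\subsection{Statement of the formula}
For $(x,t)\in\R\times\R^+$ and $v\in\R$, let
\begin{equation}\label{E}
E(v;x,t):=t\int_0^v f''(s)\big(\varphi(x-tf'(s))-s\big)\dd s.
\end{equation}
Denote by $\cU(x,t)$ the set of maximizers of $E(\cdot\,;x,t)$ over $\R$. Step 1 below shows
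that it is nonempty and compact, so we may put
\[
u^+(x,t):=\min\cU(x,t),\qquad u^-(x,t):=\max\cU(x,t).
\]

\begin{The}[Formula for entropy solutions]\label{main}
Let $f\in C^2(\R)$ satisfy \eqref{flux}, and let $\varphi\in L^\infty(\R)$. Then $u:=u^+$ is
an entropy solution of \eqref{eq}--\eqref{id}, and every entropy solution equals $u$ almost
everywhere. Moreover, for every $t>0${\rm:}
\begin{itemize}
\item[(i)] The limits $u(x\pm,t)$ exist at every $x\in\R$, and $u(x\pm,t)=u^\pm(x,t)$.
\item[(ii)] $u(x-,t)=u(x+,t)$ outside an at most countable set of points $x$, on which
$u(x-,t)>u(x+,t)$.
\item[(iii)] $f'(u(\cdot,t))\in{\rm BV}_{\rm loc}(\R)$.
\end{itemize}
\end{The}

\subsection{Comparison with the previous proofs}
Apart from \cite{CCY}, the shortest route to Theorem \ref{main} that we know is to prove
Lax's formula for a degenerate flux and then to prove Hoff's theorem. The argument below
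removes steps from both parts.

\smallskip
\noindent{\bf Existence.}
The proofs in \cite{Evans,Ad} go through the dynamic programming identity and work with a
superlinear flux. The proof in \cite{AG} approximates $f$ by uniformly convex fluxes. The
proof in \cite{CCY} establishes the continuity and the partial derivatives of the value
function by separate estimates involving an auxiliary weighted mean. None of these devices is
needed here.

\smallskip
\noindent{\bf Uniqueness.}
The usual linearization has the coefficient $a=(f(u_1)-f(u_2))/(u_1-u_2)$. For a degenerate
flux, \eqref{ole} does not bound $a_x$ from above. For example, if $f(u)=u^4/4$,
$u_1=(x/t)^{1/3}$ near $x=0$, and $u_2=1$, then $a=(1+u_1+u_1^2+u_1^3)/4$.
The duality proof, as given in \cite{CCY}, gets around this by splitting a test function into
two monotone parts. It then solves two regularized backward transport problems, estimates
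their gradients along characteristics, and takes three successive limits. Step 5 below
replaces all of this by one pointwise inequality and one integration by parts.

The duality proof in \cite{CCY} also lets the local $L^1$ norm of $(u_1-u_2)(\cdot,t)$ tend to
zero as $t\to0+$, which is more than \eqref{init} directly provides. Step 5 uses only
\eqref{init}.

\subsection{Proof of Theorem \ref{main}}
Besides the usual calculus of Lipschitz functions, we use the Poincar\'e lemma in the
following standard form:
\begin{itemize}
\item[(P)] If $p,q\in L^\infty(\R\times\R^+)$ and $p_t=q_x$ in distributions, then there is a
Lipschitz function $W$ on $\R\times[0,\infty)$ with $W_x=p$ and $W_t=q$ almost everywhere.
\end{itemize}

Put $M:=\|\varphi\|_{L^\infty}$ and $\Phi(x):=\int_0^x\varphi(\xi)\dd\xi$. By \eqref{flux},
$f'$ is strictly increasing. Its range is therefore an open interval $J$, on which
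$g:=(f')^{-1}$ is continuous and strictly increasing. Let
\[
L(q):=q\,g(q)-f(g(q))\qquad\mbox{for $q\in J$}.
\]
By convexity, $L(q)\ge qw-f(w)$ for all $w\in\R$. Hence
$g(q)(r-q)\le L(r)-L(q)\le g(r)(r-q)$ for $q,r\in J$, so that $L\in C^1(J)$ and $L'=g$.

The proof has five steps.

\medskip
\noindent{\bf 1.} {\it The change of variables.}
Call $x-tf'(v)$ the {\it foot} of $v$ at $(x,t)$, and define
\[
G(v;x,t):=\Phi(x-tf'(v))+tL(f'(v))\qquad\mbox{for $t\ge0$}.
\]
If $t>0$ and $v,w$ have feet $y,z$, respectively, then the monotone substitution
$\xi=x-tf'(s)$ in \eqref{E} gives
\begin{equation}\label{key}
E(w;x,t)-E(v;x,t)=\int_z^y\Big(\varphi(\xi)-g\big(\tfrac{x-\xi}{t}\big)\Big)\dd\xi
=G(v;x,t)-G(w;x,t).
\end{equation}
In this integral, $g$ takes values between $v$ and $w$, while $|\varphi|\le M$. So
$E(\cdot\,;x,t)$ is strictly increasing on $(-\infty,-M]$ and strictly decreasing on
$[M,\infty)$. Thus $\cU(x,t)$ is a nonempty compact subset of $[-M,M]$, and it is the set of
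minimizers of $G(\cdot\,;x,t)$ over $\R$. Let
\[
V(x,t):=\min_{|v|\le M}G(v;x,t).
\]
The functions $G(v;\cdot,\cdot)$ with $|v|\le M$ have a common Lipschitz constant on
$\R\times[0,\infty)$ and equal $\Phi$ at $t=0$. Hence $V$ is Lipschitz and $V(\cdot,0)=\Phi$.

\medskip
\noindent{\bf 2.} {\it $u$ is a weak solution.}
Fix $(x_0,t_0)\in\R\times\R^+$, and let $y$ be the foot of $v:=u(x_0,t_0)$ at that point. For
$(x,t)$ near $(x_0,t_0)$, the quotient $q:=(x-y)/t$ lies in $J$, and
\[
V(x,t)\le G(g(q);x,t)=\Phi(y)+tL\big(\tfrac{x-y}{t}\big),
\]
with equality at $(x_0,t_0)$. The right side is $C^1$, with gradient $(g(q),-f(g(q)))$, which
is $(v,-f(v))$ at $(x_0,t_0)$. Therefore
\[
V_x=u,\qquad V_t=-f(u),
\]
each identity holding wherever the derivative in it exists. In particular, $u$ is measurable.
The integral in \eqref{weak} equals $\iint(V_x\phi_t-V_t\phi_x)\dd x\dd t=0$. For every $t>0$,
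we have $\int_{x_1}^{x_2}u(x,t)\dd x=V(x_2,t)-V(x_1,t)$, and this tends to
$\Phi(x_2)-\Phi(x_1)$ as $t\to0+$. So \eqref{init} holds.

\medskip
\noindent{\bf 3.} {\it The one-sided inequality.}
Let $x_1<x_2$, and let $v_i\in\cU(x_i,t)$ have foot $y_i$. We claim that $y_1\le y_2$, that is,
\begin{equation}\label{mono}
f'(v_2)-f'(v_1)\le\frac{x_2-x_1}{t}.
\end{equation}
Suppose that $y_2<y_1$. For $\xi\in[y_2,y_1]$,
\[
f'(v_1)\le\frac{x_1-\xi}{t}<\frac{x_2-\xi}{t}\le f'(v_2),
\]
so both quotients lie in $J$. We may thus compare $v_1$ with the value whose foot at $(x_1,t)$
is $y_2$, and $v_2$ with the value whose foot at $(x_2,t)$ is $y_1$. Since $v_1$ and $v_2$ are
maximizers, \eqref{key} yields
\[
\int_{y_2}^{y_1}g\big(\tfrac{x_2-\xi}{t}\big)\dd\xi
\le\int_{y_2}^{y_1}\varphi(\xi)\dd\xi
\le\int_{y_2}^{y_1}g\big(\tfrac{x_1-\xi}{t}\big)\dd\xi .
\]
This is impossible because $g$ is strictly increasing. Hence \eqref{mono} holds, and $u$ is an
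entropy solution.

\medskip
\noindent{\bf 4.} {\it Statements {\rm(i)--(iii)}.}
Let $v$ be any limit point of the bounded function $u(x',t)$ as $x'\to x+$. By the continuity
of $G$ and $V$, we have $G(v;x,t)=V(x,t)$. So $v\in\cU(x,t)$, and $v\ge u^+(x,t)$. Letting
$x'\to x+$ in \eqref{mono}, with $v_1=u^+(x,t)$ and $v_2=u(x',t)$, gives $v\le u^+(x,t)$. Thus
$u(x+,t)=u^+(x,t)$. The same argument from the left, with $v_1=u(x',t)$ and $v_2=u^-(x,t)$,
gives $u(x-,t)=u^-(x,t)$. This proves (i).

By Step 3, $x\mapsto x-tf'(u(x,t))$ is nondecreasing, which proves (iii). By (i), its jump at
$x$ is $t\big(f'(u^-(x,t))-f'(u^+(x,t))\big)$. A monotone function has at most countably many
jumps, so (ii) follows.

\medskip
\noindent{\bf 5.} {\it Uniqueness.}
Let $u_1$ and $u_2$ be entropy solutions of \eqref{eq}--\eqref{id}. By \eqref{weak} and (P),
there is a Lipschitz function $W$ on $\R\times[0,\infty)$ with
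\[
W_x=u_1-u_2,\qquad W_t=f(u_2)-f(u_1)\qquad\mbox{a.e.}
\]
For almost every $t$, we have $W(x_2,t)-W(x_1,t)=\int_{x_1}^{x_2}(u_1-u_2)(x,t)\dd x$ for all
$x_1,x_2$. By \eqref{init}, $W(\cdot,0)$ is then a constant, which we take to be zero. Hence
$|W(x,t)|\le Ct$ for some $C$.

Put $b:=f'(u_2)$ and $N:=\|b\|_{L^\infty}$. Since $f$ is convex,
\begin{equation}\label{sub}
W_t+bW_x=-\big(f(u_1)-f(u_2)-f'(u_2)(u_1-u_2)\big)\le0\qquad\mbox{a.e.}
\end{equation}
With $W_+:=\max\{W,0\}$, define
\[
\zeta(x,t):=\frac{e^{-|x|-Nt}}{t}\,W_+(x,t)^2,\qquad I(t):=\int_\R\zeta(x,t)\dd x .
\]
On each strip $0<t_1\le t\le t_2$, the function $\zeta$ is Lipschitz, and $\zeta$, $\zeta_x$,
$\zeta_t$ are $O(e^{-|x|})$. By \eqref{sub}, almost everywhere,
\begin{equation}\label{a}
\zeta_t+b\zeta_x
=-\Big(\frac1t+N+b\,{\rm sgn}\,x\Big)\zeta+\frac{2e^{-|x|-Nt}}{t}\,W_+\,(W_t+bW_x)
\le-\frac{\zeta}{t}.
\end{equation}
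For fixed $t$, the difference quotients of $\zeta(\cdot,t)$ converge to $\zeta_x(\cdot,t)$ in
$L^1(\R)$. Shifting them onto $b$, and using $\zeta\ge0$ and \eqref{ole} for $u_2$, we obtain
\begin{equation}\label{b}
-\int_\R b\,\zeta_x\dd x
=\lim_{h\to0+}\int_\R\frac{b(x+h,t)-b(x,t)}{h}\,\zeta(x,t)\dd x
\le\int_\R\frac{\zeta}{t}\dd x .
\end{equation}
Integrating \eqref{a} over the strip and applying \eqref{b} gives
\[
0\le I(t_2)\le I(t_1)\le 2C^2t_1 .
\]
Letting $t_1\to0+$ shows that $I\equiv0$, that is, $W\le0$. Exchanging $u_1$ and $u_2$ gives
$W\ge0$. Therefore $u_1-u_2=W_x=0$ almost everywhere, and Theorem \ref{main} is proved.
\qed

\begin{Rem}
Steps 2--4 apply to any selection $u(x,t)\in\cU(x,t)$. In particular, the theorem holds with
$u:=u^-$.
\end{Rem}

\begin{Rem}\label{rem}
Condition \eqref{flux} was used only to make $f'$ strictly increasing, and $f''$ occurs only in
the substitution leading to \eqref{key}. The theorem therefore holds for every strictly convex
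$f\in C^1(\R)$, provided that $f''(s)\dd s$ in \eqref{E} is read as the Stieltjes measure
${\rm d}f'(s)$.
\end{Rem}

\section{Extension to More General Conservation Laws}

As in \cite[\S8]{CCY}, consider the problem
\begin{equation}\label{gen}
U(u)_t+F(u)_x=0,\qquad u|_{t=0}=\varphi,
\end{equation}
where $U,F\in C^2(\R)$, $U'>0$, and $H:=F'/U'$ is strictly increasing. Weak solutions are
defined by \eqref{weak}--\eqref{init} with $U(u)$, $F(u)$, $U(\varphi)$ in place of $u$, $f(u)$,
$\varphi$. Entropy solutions also satisfy \eqref{ole} with $H$ in place of $f'$. We treat bounded
data only; the unbounded data allowed in \cite[\S8]{CCY} are not considered here.

\begin{The}[Formula for entropy solutions of \eqref{gen}]
Let $\varphi\in L^\infty(\R)$, and define $\cU$ and $u^\pm$ as in {\rm\S2.1} from
\[
E(v;x,t):=t\int_0^vH'(s)\big(U(\varphi(x-tH(s)))-U(s)\big)\dd s .
\]
Then all conclusions of Theorem {\rm\ref{main}} hold for \eqref{gen}, with $H$ in place of $f'$.
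\end{The}

\begin{proof}
On the open interval $U(\R)$, let $f:=F\circ U^{-1}$. Then $f\in C^2$, and $f'=H\circ U^{-1}$
is strictly increasing. The increasing change of unknown $w=U(u)$ identifies the entropy
solutions of \eqref{gen} with those entropy solutions of $w_t+f(w)_x=0$, $w|_{t=0}=U(\varphi)$,
whose values lie in a compact subset of $U(\R)$. Moreover,
\[
E(v;x,t)=t\int_{U(0)}^{U(v)}f''(\sigma)\big(U(\varphi(x-tf'(\sigma)))-\sigma\big)\dd\sigma .
\]
This is \eqref{E} for the new problem, apart from the lower limit, which cancels in \eqref{key}.
By Remark \ref{rem}, Steps 1--5 apply, with the states ranging over $U(\R)$ and with $[-M,M]$
replaced by $[U(-M),U(M)]$.
\end{proof}

\end{document}
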